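\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\rd}{\mathsf{rd}}
\newcommand{\wrt}{\mathsf{wr}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\del}{\mathsf{del}}
\newcommand{\join}{\mathsf{join}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\ret}{\checkmark}
\newcommand{\hide}{\mathsf{hide}}
\newcommand{\inside}{\mathsf{inside}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\perm}{\mathsf{perm}}
\newcommand{\Rd}{\mathsf{Rd}}
\newcommand{\Disc}{\mathsf{Disc}}
\newcommand{\Sys}{\mathsf{Sys}}
\newcommand{\TT}{\mathcal{T}}
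\newcommand{\CC}{\mathcal{C}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\act}[1]{\langle #1\rangle}
\newcommand{\with}[2]{\kw{with}\ #1\ \kw{do}\ #2}
\newcommand{\when}[3]{\kw{with}\ #1\ \kw{when}\ #2\ \kw{do}\ #3}

\title{A Fully Abstract Grainless Semantics\\ of Shared-Memory Concurrency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a fully abstract semantics for the programming language of
concurrent separation logic, with pointers, dynamic allocation and conditional
critical regions, under the convention that a data race is a fatal error.
A command denotes a strategy in a game where Adam acts for the Environment,
and Eve answers with the piece of memory which the Environment now owns.
We show that every command has a principal strategy of this kind, and that two
commands are contextually equivalent exactly when their principal strategies
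are equal. Over finite data, this equivalence is EXPSPACE-complete.
\end{abstract}

\section{Introduction}

A semantics of shared-memory concurrency is \emph{grainless} when it does not
depend on which memory operations are regarded as atomic.
Reynolds~\cite{Reynolds} proposed to obtain such a semantics by treating every
data race as a fatal error. The same convention underlies concurrent separation
logic~\cite{OHearn,Brookes07} and the treatment of locks and ordinary variables
in C++~\cite{BoehmAdve}. It determines a notion of \emph{contextual refinement}
\[
  C\sqsubseteq D
\]
which says that in any error-free program, replacing $D$ by $C$ introduces
(1) no error and (2) no new result. These are the replacements which a compiler
may perform without seeing the rest of the program.

A compositional semantics is \emph{fully abstract} when its order coincides with
contextual refinement. The grainless models of Reynolds and of
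Brookes~\cite{Reynolds,Brookes06} are not, and to our knowledge no fully
abstract model has been found since. The difficulty is visible in the two commands
\begin{equation}\label{eq:intro}
  x:=1;\ R;\ x:=x+1
  \qquad\text{and}\qquad
  x:=2;\ R
\end{equation}
where $R$ is a critical region. When $R$ is $\with{r}{f:=1}$, another thread can
wait for the flag~$f$ and then read~$x$, and it tells the commands apart. When $R$
is $\with{r}{\kw{skip}}$, the commands are equivalent: until they return, no
thread can know that the first assignment is over, so no thread can safely
touch~$x$. What the Environment may do thus depends on what it can
\emph{find out} about the Code without racing with it.

In this paper, we solve the full abstraction problem using an idea of Melli\`es
and Stefanesco~\cite{MS}. They explain a proof of concurrent separation logic as
a strategy in a game where Eve and Adam divide each machine state of an execution
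between the Code, the Environment and the locks. In their work the division is
supplied by the proof. Our main observation is that a command determines a best
division on its own, and that this division is precisely what contexts can observe.

Consider the command $x:=1;\ \with{r}{f:=1}$, started with $x=f=0$. At first the
Environment owns neither variable. When it acquires~$r$, it may safely read~$f$,
and if it finds~$1$ it may go on to use~$x$. Eve therefore has two answers to the
acquisition:
\[
  f\mapsto 0
  \qquad\text{or}\qquad
  f\mapsto 1\ *\ x\mapsto 1 .
\]
One recognizes a resource invariant, computed here without any proof. We call
\emph{discipline} a strategy which gives such answers all along an interaction.
We prove that each command $C$ obeys a principal discipline $\sem{C}$, that
$\sem{C}$ can be defined by induction on~$C$, and that
\[
  C\sqsubseteq D
  \quad\Longleftrightarrow\quad
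  C\text{ obeys }\sem{D}
  \quad\Longleftrightarrow\quad
  \sem{C}\trianglelefteq\sem{D},
\]
where $\trianglelefteq$ compares the memory granted to the Environment.
Contextual equivalence is equality of disciplines, with no quotient. The model is
grainless in a strong sense, since no action of the Code appears in a play.
Our observations are errors and final values of variables. We do not treat
liveness, and unreachable memory is not observed.

After reviewing earlier work, we recall the action trace semantics of the language
in \S\ref{sec:states}--\S\ref{sec:language}, and show that refinement cannot be
captured by comparing traces one at a time. We explain how to separate a
configuration in \S\ref{sec:logical}, define the game in \S\ref{sec:games}, and
construct principal disciplines in \S\ref{sec:principal}. They are related to
finite tests in \S\ref{sec:tests}, and full abstraction follows
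in~\S\ref{sec:main}.

\section{Related Work}

Reynolds~\cite{Reynolds} splits each memory access into a start and a finish, and
reports an error when conflicting accesses overlap. Brookes~\cite{Brookes06}
obtains a more abstract model by merging the actions between two synchronizations
into one ``footstep''. Ferreira, Feng and Shao~\cite{FFS} give an operational
semantics in the same spirit. The two trace models record what the Code does
between synchronizations, and so they distinguish the
commands~(\ref{eq:intro}) even when the critical region is empty. A later model of
Brookes~\cite{Brookes14} confines the effect of a race to the variables it taints,
which is a different notion of observation from the one studied here.

Full abstraction is well understood when races are legal. Brookes~\cite{Brookes96}
obtains it by closing sets of traces under stuttering and mumbling. Ghica and
Murawski~\cite{GM} treat a higher-order language, and Svyatlovskiy, Mermelstein and
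Lahav~\cite{SML} consider weaker atomic primitives. Their contexts inspect the
memory while the Code is running, which in our setting is usually an error.

The study of compilers has produced several sufficient conditions for refinement
of race-free programs. They are based on transformations of
traces~\cite{Sevcik,MPZ}, on comparing states at lock operations~\cite{PK}, or on
permissions gained and lost at synchronizations~\cite{Cho,Simuliris}. Dodds, Batty
and Gotsman~\cite{DBG} interpret code on a relaxed memory by running it in a family
of representative contexts. The condition given here is necessary as well as
sufficient, for a language with nested locks, local locks and a dynamic heap.

We borrow several ideas besides the game of~\cite{MS}. Action traces come from
Brookes~\cite{Brookes07}, fractional permissions from Boyland~\cite{Boyland}, and
testing from De Nicola and Hennessy~\cite{DH}. Histories annotated with transferred
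memory are used by Gotsman and Yang~\cite{GY}, where a specification prescribes the
transfers. Our positions are knowledge sets in the sense of Reif~\cite{Reif}.
Comparing components through the environments in which they are safe goes back to
Dill~\cite{Dill}, and our order is an alternating refinement as in interface
automata~\cite{dAH}. What we add is the extraction of a canonical ownership from
knowledge sets, and the proof that it is a complete invariant.

\section{Machine states and actions}\label{sec:states}

We fix an infinite set $\Var$ of variables, an infinite set of resource names, a set
$\Val$ of values containing $0$ and $1$, and a set $\Loc\subseteq\Val$ of
locations. An \emph{address} is an element of $\Var\uplus\Loc$.

\begin{defin}[Machine state]
A \emph{memory} $\mu$ is a finite partial map from addresses to values. The
addresses in its domain are \emph{allocated}. A \emph{machine state} $s=(\mu,L)$
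consists of a memory and a finite set $L$ of locked resources.
\end{defin}

Each \emph{action} $a$ is a partial function $s\mapsto s\cdot a$ on machine states:
\[
\begin{array}{lll}
\text{action} & \text{defined when} & \text{effect}\\ \hline
\rd(x,v)      & \mu(x)=v                    & \text{none}\\
\wrt(x,v)     & x\text{ is allocated}       & \text{stores $v$ at $x$}\\
\new(\ell,v)  & \ell\text{ is not allocated}& \text{allocates $\ell$ with value $v$}\\
\del(\ell)    & \ell\text{ is allocated}    & \text{deallocates $\ell$}\\
P(r)          & r\notin L                   & \text{adds $r$ to $L$}\\
V(r)          & r\in L                      & \text{removes $r$ from $L$}
\end{array}
\]
Here $x$ is an address and $\ell$ is a location. The actions $\rd$, $\wrt$, $\del$
are \emph{accesses}, and the last two \emph{modify} their address. Two accesses
\emph{conflict} when they have the same address and at least one modifies it. A word
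of actions is \emph{executable} from $s$ when its actions are successively defined.

\section{Traces and transition systems}\label{sec:traces}

A word is \emph{well-locked from $L$} when, for every resource $r$ and every prefix,
the count
\[
  [r\in L]\ +\ \#P(r)\ -\ \#V(r)
\]
is $0$ or $1$. The word \emph{holds} $r$ when the count is $1$. We omit $L$ when it
is empty.

\begin{prop}\label{prop:locks}
Suppose that an interleaving of $w_0,\dots,w_k$ is executable from $(\mu,L)$, where
$w_0$ is well-locked from $L$ and the other words are well-locked. At every moment,
a locked resource is held by exactly one word and a free resource by none. The
subword formed by any subfamily is well-locked, from $L$ if it includes $w_0$ and
from $\emptyset$ otherwise.
\end{prop}
\begin{proof}
The counts of $r$ in the $w_i$ are nonnegative. Their sum is $1$ when $r$ is locked
and $0$ otherwise. Every partial sum is therefore $0$ or $1$.
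\end{proof}

\begin{defin}[Transition system]
A \emph{trace} is a finite well-locked word of actions, possibly followed by one of
the markers $\ret$ (return) and $\err$ (error). A trace ending with $\ret$ must hold
no resource. A \emph{transition system} is a nonempty prefix-closed set of traces.
\end{defin}

We write $\act{a}=\{\varepsilon,a,a\ret\}$ and $\mathbf 1=\{\varepsilon,\ret\}$.
Transition systems are closed under five operations.
\begin{itemize}
\item The \emph{union} of a nonempty family.
\item The \emph{sequential composition} $T;U$ consists of the words of $T$ which do
not end with $\ret$, and of the words $tu$ with $t\ret\in T$ and $u\in U$.
\item The \emph{parallel composition} $T\parallel U$ contains every well-locked
interleaving $m$ of marker-free words $t\in T$ and $u\in U$. It also contains
$m\ret$ if $t\ret\in T$ and $u\ret\in U$. It contains $m\,\err$ if $t\,\err\in T$,
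or $u\,\err\in U$, or $ta\in T$ and $ub\in U$ for conflicting accesses $a$ and $b$.
\item The system $\hide_r(T)$ is obtained by erasing $P(r)$ and $V(r)$ from all traces.
\item The system $\inside_r(T)$ consists of the well-locked words of
$\act{P(r)};T;\act{V(r)}$.
\end{itemize}
Iteration is derived: $T^*=\mathbf 1\cup T\cup(T;T)\cup\cdots$.

\section{Trace semantics and contextual refinement}\label{sec:language}

We use the language of~\cite{MS}, extended with choice and iteration:
\begin{align*}
C ::={}& \kw{skip}\mid x:=E\mid x:=[E]\mid [E]:=E'\mid x:=\kw{alloc}(E)\mid\kw{dispose}(E)\\
 \mid{}& C;C'\mid C\parallel C'\mid \kw{if}\ B\ \kw{then}\ C\ \kw{else}\ C'\mid\kw{while}\ B\ \kw{do}\ C\\
 \mid{}& \kw{resource}\ r\ \kw{do}\ C\mid\when{r}{B}{C}\mid C+C'\mid C^*
\end{align*}
The full abstraction theorem holds with or without the last two constructs.
Expressions are built from variables, a constant for each value, and fixed total
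operations including equality.

Let $\ev(E,v)$ consist of the prefixes of the sequences which read the variables of
$E$ from left to right, with arbitrary values, together with $t\ret$ for each
complete sequence $t$ that gives $E$ the value $v$. The transition system $\TT(C)$ is
defined below, with unions ranging over all values $v$ and $\ell$:
\begin{align*}
\TT(x:=E)&=\textstyle\bigcup\ \ev(E,v);\act{\wrt(x,v)}\\
\TT(x:=[E])&=\textstyle\bigcup\ \ev(E,\ell);\act{\rd(\ell,v)};\act{\wrt(x,v)}\\
\TT([E]:=E')&=\textstyle\bigcup\ \ev(E,\ell);\ev(E',v);\act{\wrt(\ell,v)}\\
\TT(x:=\kw{alloc}(E))&=\textstyle\bigcup\ \ev(E,v);\act{\new(\ell,v)};\act{\wrt(x,\ell)}\\
\TT(\kw{dispose}(E))&=\textstyle\bigcup\ \ev(E,\ell);\act{\del(\ell)}\\
\TT(\kw{if}\ B\ \kw{then}\ C\ \kw{else}\ C')&=(\ev(B,\kw{true});\TT(C))\cup(\ev(B,\kw{false});\TT(C'))\\
\TT(\kw{while}\ B\ \kw{do}\ C)&=(\ev(B,\kw{true});\TT(C))^*;\ev(B,\kw{false})\\
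\TT(\when{r}{B}{C})&=\inside_r(\ev(B,\kw{false}))^*;\inside_r(\ev(B,\kw{true});\TT(C))
\end{align*}
When $\ell\notin\Loc$, an access to $\ell$ stands for $\{\varepsilon,\err\}$ and
$\act{\new(\ell,v)}$ stands for $\{\varepsilon\}$. The command $\kw{skip}$ is
interpreted by $\mathbf 1$, resource declaration by $\hide_r$, choice by union, and
the remaining constructs by the operations of the same name.

We omit the guard $\kw{when}\ \kw{true}$. We write $\kw{div}$ for
$\kw{while}\ \kw{true}\ \kw{do}\ \kw{skip}$, whose only trace is $\varepsilon$, and
$\kw{assume}(B)$ for $\kw{if}\ B\ \kw{then}\ \kw{skip}\ \kw{else}\ \kw{div}$.

Suppose that a marker-free $t\in\TT(C)$ executes from $(\mu,\emptyset)$ and reaches
the memory $\mu'$. If $t$ can be continued in $\TT(C)$ by $\err$, or by an access to
an address unallocated in $\mu'$, then $C$ \emph{aborts} from $\mu$. If
$t\ret\in\TT(C)$, the restriction of $\mu'$ to variables is a \emph{result} of $C$
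from~$\mu$.

\begin{defin}[Contextual refinement]
We write $C\sqsubseteq D$ when, for every context $\CC[-]$ and every memory $\mu$
from which $\CC[D]$ does not abort, $\CC[C]$ does not abort from $\mu$ and each of its
results from $\mu$ is a result of $\CC[D]$ from $\mu$. We write $C\simeq D$ for
refinement in both directions.
\end{defin}

The usual route to full abstraction closes $\TT(C)$ under rules which rewrite one
trace into another. That route is not available here.

\begin{prop}
There is no relation $\prec$ on traces such that, for all $C$ and $D$, one has
$C\sqsubseteq D$ exactly when each $t\in\TT(C)$ satisfies $t\prec u$ for some
$u\in\TT(D)$.
\end{prop}
\begin{proof}
Consider the commands
\begin{gather*}
C=\big(\with{r}{(f:=1;\kw{assume}(z=0))}\big);\ \big(\with{r}{\kw{assume}(z=1)}\big),\\
D_1=(C;\kw{div})+(z:=0;\kw{div}),\qquad D_2=(C;\kw{div})+(f:=0;\kw{div}).
\end{gather*}
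We check in Appendix~\ref{app:example} that $C\sqsubseteq D_1+D_2$, whereas
$C\not\sqsubseteq D_1$ and $C\not\sqsubseteq D_2$. Suppose that $\prec$ exists. The
command $C$ has exactly one returning trace, which must be related to a trace of some
$D_i$. Its other traces belong to $\TT(D_i)$, and are related to traces of $D_i$
because $D_i\sqsubseteq D_i$. Hence $C\sqsubseteq D_i$, a contradiction.
\end{proof}

\section{Logical states and separated configurations}\label{sec:logical}

\begin{defin}[Logical state]
A \emph{logical state} $\sigma$ is a finite partial map from addresses to
$\Val\times\{\frac12,1\}$. The second component is the \emph{permission}. We write
$\sigma\le\sigma'$ when every address of $\sigma$ occurs in $\sigma'$ with the same
value and at least the same permission. A memory \emph{agrees} with $\sigma$ when it
contains every address of $\sigma$, with the same value.
\end{defin}

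Fix a transition system $T$. A \emph{configuration} is a pair $c=(t,s)$ of a trace
$t\in T$ not ending with $\err$ and of a machine state. An action or marker $a$ is
\emph{pending} in $c$ when $ta\in T$. The configuration is \emph{broken} when $\err$
is pending, or when an access to an unallocated address is pending. The permission
which $c$ leaves to the Environment is
\[
\perm_c(x)=
\begin{cases}
0&\text{if $x$ is unallocated or a pending access modifies $x$,}\\
\frac12&\text{otherwise, if a read of $x$ is pending,}\\
1&\text{otherwise.}
\end{cases}
\]

\begin{defin}[Separated configuration]
A configuration $c$ \emph{admits} a logical state $\sigma$ when its memory agrees
with $\sigma$, and the permission of each address $x$ in $\sigma$ is at most
$\perm_c(x)$.
\end{defin}

For an unbroken configuration, this means that the memory splits as
$\sigma_C*\sigma$, where $*$ adds permissions and the share $\sigma_C$ of the Code
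suffices for all its pending accesses. Unlike~\cite{MS}, we keep no separate share
for the locks. It will show up as the difference between consecutive shares of the
Environment.

A \emph{Code step} leads from $(t,s)$ to $(ta,s\cdot a)$ when $a$ is pending and
$s\cdot a$ is defined. Here $s\cdot\ret=s$, and $s\cdot\err$ is undefined. A set $K$
of configurations is a \emph{position} when it is closed under Code steps, and
$\cl(K)$ is the least position containing $K$. A set is broken when one of its members
is. The Environment acts by an action $a$, or by waiting for the Code to return:
\begin{align*}
K\cdot a&=\{(t,s\cdot a)\mid (t,s)\in K,\ s\cdot a\text{ is defined}\},\\
K\cdot\join&=\{(t,s)\in K\mid t\text{ ends with }\ret\}.
\end{align*}
Let $\Rd(K)$ be the set of addresses $x$ such that $\perm_c(x)>0$ for all $c\in K$.
This set grows when $K$ shrinks, and it is finite when $K$ is nonempty.

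\begin{prop}\label{prop:read}
If $K$ is a position and $x\in\Rd(K)$, then $K\cdot\rd(x,v)$ is a position contained
in $K$.
\end{prop}
\begin{proof}
The address $x$ is allocated throughout $K$, and no Code step in $K$ modifies it.
\end{proof}

\section{Ownership games}\label{sec:games}

\begin{defin}[Play]
A \emph{play} is either empty or a sequence
\[
  s\ \sigma_0\ a_1\ \sigma_1\ \cdots\ a_n\ \sigma_n .
\]
Adam plays the machine state $s=(\mu,L)$ and the moves $a_i$, each of which is $\join$
or an action other than a read. Eve plays the \emph{answers} $\sigma_i$. These are
logical states, except that the last one may be the symbol $\top$, which reports an
error and ends the play. Adam is subject to two rules:
\begin{itemize}
\item the word $a_1\cdots a_n$ is well-locked from $L$;
\item if $a_i$ modifies $x$, then $x$ has permission $1$ in $\sigma_{i-1}$.
\end{itemize}
A \emph{question} is a nonempty play deprived of its last answer.
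\end{defin}

Adam has no need to read, since he is told the contents of all the memory he owns. A
real thread, however, has to discover the answer by reading one address after another.
This leads to the following condition, modelled on sequentiality in domain
theory~\cite{KP}.

\begin{defin}[Sequential predicate]
A set $\Sigma$ of logical states is \emph{sequential} when, for every
$\Sigma'\subseteq\Sigma$ with at least two elements, some address occurs in all the
members of $\Sigma'$ and does not have the same value in all of them.
\end{defin}

In particular, a memory agrees with at most one member of a sequential set, so that a
sequential predicate is precise. The converse fails, as shown by the three states
$x\mapsto0*y\mapsto1$, $\ y\mapsto0*z\mapsto1$ and $z\mapsto0*x\mapsto1$, adapted from
Berry's stable but non-sequential function~\cite{Berry}.

\begin{defin}[Discipline]
Let $S$ be a nonempty set of plays, closed under those prefixes which are plays. A
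\emph{question of $S$} is a question which extends a play of $S$ by one move of Adam.
We write $S(q)$ for the set of answers to $q$ in $S$. We call $S$ a \emph{discipline}
when each $S(q)$ is either $\{\top\}$ or a sequential, possibly empty, set of logical
states.
\end{defin}

Given a transition system $T$, the configurations compatible with a question, or with
a nonempty play without $\top$, are defined by
\begin{gather*}
T[s]=\cl\{(\varepsilon,s)\},\qquad T[pa]=\cl(T[p]\cdot a),\\
T[q\sigma]=\{c\in T[q]\mid\text{the memory of $c$ agrees with }\sigma\}.
\end{gather*}
The next definition is our counterpart of the lifting of executions to separated states
in~\cite{MS}.

\begin{defin}[Obedience]
A transition system $T$ \emph{obeys} a discipline $S$ when, for every question $q$ of
$S$ with $S(q)\neq\{\top\}$, every configuration in $T[q]$ is unbroken and admits an
answer in $S(q)$.
\end{defin}

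For plays without $\top$, and for questions, we write $p'\le p$ when $p'$ and $p$ have
the same moves of Adam and each answer in $p'$ is below the corresponding answer
in~$p$. This implies $T[p]\subseteq T[p']$.

\begin{defin}[Order]
We write $S\trianglelefteq S'$ when the following holds for all questions $q$ of $S$
and $q'$ of $S'$ with $q'\le q$ and $S'(q')\ne\{\top\}$: one has $S(q)\neq\{\top\}$,
and for every $\sigma\in S(q)$ there is $\sigma'\in S'(q')$ with $\sigma'\le\sigma$.
\end{defin}

A smaller discipline thus makes fewer errors and grants more memory to Adam.

\section{Principal disciplines}\label{sec:principal}

A nonempty set $K$ of configurations is \emph{settled} when each $x\in\Rd(K)$ has the
same value in all its members. Its \emph{view} is then the logical state with domain
$\Rd(K)$ which gives $x$ this value and the permission $\min_{c\in K}\perm_c(x)$. It
is the greatest logical state admitted by all the members of $K$.

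Adam can settle any position $K$ by reading what is safe to read, discarding the
configurations which disagree, and starting again. Formally, for $c\in K$ we put
\[
K_0(c)=K,\qquad
K_{i+1}(c)=\{c'\in K_i(c)\mid c'\text{ and $c$ have the same values on }\Rd(K_i(c))\}.
\]

\begin{prop}\label{prop:cells}
The sequence $K_i(c)$ stabilizes at a settled position containing $c$, called the
\emph{cell} of $c$. A cell consists of all the members of $K$ whose memory agrees with
its view. The views of the cells of $K$ form a sequential set.
\end{prop}
\begin{proof}
Each $K_i(c)$ is a position by Proposition~\ref{prop:read}. The sets $\Rd(K_i(c))$
increase within the finite domain of the memory of $c$. As soon as
$\Rd(K_{i+1}(c))=\Rd(K_i(c))$, the set $K_{i+1}(c)$ is settled and the sequence is
constant from there on. The domain of the view contains every $\Rd(K_i(c))$. Hence a
member of $K$ which agrees with the view belongs to every $K_i(c)$.

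Now take a family $(c_j)$ in $K$ whose cells have at least two distinct views. Let $i$
be least such that the sets $K_{i+1}(c_j)$ are not all equal. The sets $K_i(c_j)$ are
then a single set $N$, and the $c_j$ do not all have the same value at some
$x\in\Rd(N)$. This address occurs in the view of every $c_j$, with its value in $c_j$.
\end{proof}

\begin{defin}[Principal discipline]
The discipline $\Disc(T)$ is defined by induction on the length of questions. Its only
answer to $q$ is $\top$ if $T[q]$ is broken. Otherwise its answers are the views of the
cells of $T[q]$.
\end{defin}

By Proposition~\ref{prop:cells} this is a discipline, and for each of its answers
$\sigma\neq\top$, the set $T[q\sigma]$ is the cell with view $\sigma$. We did not
require that ownership should move only at synchronizations. This principle of
concurrent separation logic can now be derived.

\begin{prop}
Let $pa$ be a question of $\Disc(T)$, where $p$ ends with $\sigma$.
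\begin{enumerate}
\item If $a=\wrt(x,v)$, the only answer is $\sigma$ with the value of $x$ replaced by $v$.
\item If $a$ is $P(r)$, $\new(\ell,v)$ or $\join$, every answer is a logical state
$\sigma'\ge\sigma$.
\item If $a$ is $V(r)$ or $\del(\ell)$, there is exactly one answer, which is $\top$ or
a logical state $\sigma'\le\sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
The set $K=T[p]$ is an unbroken settled position with view $\sigma$.

(1) No access to $x$ is pending in $K$. Changing its value therefore affects neither
Code steps nor permissions.

(2) Let $K'$ be the part of $K$ where $a$ can be performed. If $a=P(r)$, the Code does
not hold $r$ in $K'$. If $a=\new(\ell,v)$, no access to $\ell$ is pending in $K'$,
since $K$ is unbroken. If $a=\join$, nothing is pending in $K'$. In each case, a Code
step from $K\cdot a$ comes from a step within $K'$. Thus $K\cdot a$ is an unbroken
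position, and all its members admit $\sigma$.

(3) The action $a$ is defined throughout $K$, so $N=\cl(K\cdot a)$ is nonempty. An
address of $\Rd(N)$ belongs to $\Rd(K)$, is constant on $K\cdot a$, and is modified by
no step in $N$. Hence $N$ is settled, with a view below $\sigma$.
\end{proof}

Let us return to the commands~(\ref{eq:intro}) with an empty critical region. Both
disciplines answer $\top$ when $x$ is initially unallocated. Otherwise, until Adam
plays $\join$, every nonempty position contains a configuration in which the Code has
not started. The view then omits $x$ and grants the rest of the memory in full. In both
disciplines, $\join$ has an answer exactly when $r$ has been free at some point, and
this answer adds $x\mapsto 2$. The two disciplines are equal.

\section{Tests}\label{sec:tests}

We connect disciplines to contexts by means of finite tests, in which Adam performs
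his reads explicitly.

\begin{defin}[Test]
A \emph{test} $\theta=(s,w)$ consists of a machine state $s=(\mu,L)$ and a finite word
$w$ of actions and $\join$s, well-locked from $L$. Its position is defined by
$T[s,\varepsilon]=T[s]$ and $T[\theta a]=\cl(T[\theta]\cdot a)$.

A read of $x$ is \emph{allowed} in $K$ when $x\in\Rd(K)$. A modification of $x$ is
allowed when $\perm_c(x)=1$ for all $c\in K$. The test is \emph{safe} for $T$ when no
prefix of it, including itself, has a broken position, and each of its accesses is
allowed in the position which precedes it. It is \emph{feasible} for $T$ when
$T[\theta]\neq\emptyset$.
\end{defin}

We write $T\preceq T'$ when every test which is safe for $T'$ is also safe for $T$, and
is feasible for $T'$ if it is feasible for $T$. This is a preorder, and it contains
inclusion.

\begin{thm}[Principality]\label{thm:principal}
The following are equivalent:
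\[
\text{(i) } T\preceq T',\qquad
\text{(ii) } T\text{ obeys }\Disc(T'),\qquad
\text{(iii) } \Disc(T)\trianglelefteq\Disc(T').
\]
Moreover, $T$ obeys $\Disc(T)$, and $\Disc(T)\trianglelefteq S$ for every discipline $S$
obeyed by $T$. The relation $\trianglelefteq$ is a partial order on principal disciplines.
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). Put $S=\Disc(T')$. We first associate to each question $q$ of $S$
a test $\theta_q$ such that $T[\theta_q]=T[q]$ and $T'[\theta_q]=T'[q]$, and which is
safe for $T'$ unless $S(q)=\{\top\}$. For $q=s$ we take $(s,\varepsilon)$.

Suppose that $\theta_q$ is given, and that $\sigma\in S(q)$ is the view of the cell of
$c'$ in $K=T'[q]$. Extend $\theta_q$ by reading the addresses of $\Rd(K_0(c'))$, then
those of $\Rd(K_1(c'))$, and so on until stabilization, always with their values in
$c'$. The extended test is safe for $T'$, hence for $T$. By
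Proposition~\ref{prop:read}, the added reads only select configurations, on both sides.
So the positions reached are $T[q\sigma]$ and $T'[q\sigma]$. If $q\sigma a$ is a
question and $a$ is an access, then $a$ is allowed in $T'[q\sigma]$. We thus obtain
$\theta_{q\sigma a}$ by appending $a$.

Now let $S(q)\ne\{\top\}$ and $c\in T[q]$. Since $\theta_q$ is safe for $T$, the
configuration $c$ is unbroken. To find an answer which it admits, we construct tests
$\theta_0=\theta_q,\theta_1,\dots$ which are safe for $T'$ and satisfy
$c\in T[\theta_i]$. Given $\theta_i$, the position $N_i=T'[\theta_i]$ is nonempty
by~(i), so $R_i=\Rd(N_i)$ is finite. For $x\in R_i$, the test $\theta_i\,\rd(x,0)$ is
safe for $T'$, hence for $T$, and so $\perm_c(x)>0$. Let $\theta_{i+1}$ extend
$\theta_i$ by reading the addresses of $R_i$ with their values in $c$.

The sets $R_i$ increase within the domain of the memory of $c$, so $R_{j+1}=R_j$ for
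some $j$. Then $N_{j+1}$ is the cell in $T'[q]$ of any of its members. Its view $\sigma$
belongs to $S(q)$, and the memory of $c$ agrees with it. If $\sigma(x)=(v,1)$, the write
$\wrt(x,v)$ is allowed in $N_{j+1}$ and leaves it unchanged. Hence
$\theta_{j+1}\,\wrt(x,v)$ is safe for $T'$ and for $T$, which gives $\perm_c(x)=1$. Thus
$c$ admits $\sigma$.

\smallskip
(ii)$\Rightarrow$(iii). We show that $\Disc(T)\trianglelefteq S$ for any discipline $S$
obeyed by $T$. Let $q$ and $q'$ be questions of $\Disc(T)$ and $S$ respectively, with
$q'\le q$ and $S(q')\ne\{\top\}$. Then $T[q]\subseteq T[q']$ is unbroken. Let $K$ be one
of its cells, and let $\Sigma$ be the set of answers in $S(q')$ admitted by some member
of $K$. Every member of $K$ admits an element of $\Sigma$.

Suppose that $\Sigma$ has two elements or more. By sequentiality, some address $x$ occurs
in all of them, with at least two values. Then $x$ belongs to $\Rd(K)$ and is not constant
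on $K$, although $K$ is settled. So $\Sigma=\{\sigma'\}$, and $\sigma'$ is below the view
of $K$.

\smallskip
(iii)$\Rightarrow$(i). We prove the following by induction on a test $\theta$ safe for
$T'$. The test is safe for $T$, and for each $c\in T[\theta]$ there are plays
$p\in\Disc(T)$ and $p'\in\Disc(T')$ such that
\begin{equation}\label{eq:inv}
p'\le p,\qquad c\in T[p],\qquad T'[p']\subseteq T'[\theta],
\end{equation}
and in which Adam plays $\theta$ with its reads erased. This implies (i), because the cell
$T'[p']$ is nonempty. For $\theta=(s,\varepsilon)$, apply (iii) to $q=q'=s$ and choose
the cell of $c$.

Suppose that $\theta b$ is safe for $T'$. Take $c\in T[\theta]$, and $p,p'$ as
in~(\ref{eq:inv}), with last answers $\sigma\ge\sigma'$. If $b$ is an access, it is allowed
in $T'[p']$, so $\sigma'$ carries the permission it requires. Since $c$ admits $\sigma$, it
leaves this permission too. As $c$ was arbitrary, $b$ is allowed in $T[\theta]$.

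If $b=\rd(x,v)$, then $T[\theta b]\subseteq T[\theta]$ is unbroken. For $c\in T[\theta b]$,
the value of $x$ is $v$ in $\sigma$, hence in $\sigma'$, hence throughout $T'[p']$. The same
plays therefore satisfy~(\ref{eq:inv}) for $\theta b$.

If $b$ is not a read, each $d\in T[\theta b]$ lies in $\cl(\{c\}\cdot b)\subseteq T[pb]$ for
some $c\in T[\theta]$ and its plays $p,p'$. Both $pb$ and $p'b$ are questions, and
$T'[p'b]\subseteq T'[\theta b]$ is unbroken. By (iii), $T[pb]$ is unbroken, and the view
$\tau$ of the cell of $d$ is above some answer $\tau'$ to $p'b$. Thus $d$ is unbroken, and the
plays $pb\tau$ and $p'b\tau'$ satisfy~(\ref{eq:inv}).

\smallskip
Taking $T'=T$ shows that $T$ obeys $\Disc(T)$. Reflexivity and transitivity of
$\trianglelefteq$ on principal disciplines follow from those of $\preceq$. For antisymmetry,
let $S\trianglelefteq S'\trianglelefteq S$ and let $q$ be a question of both. They answer
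$\top$ simultaneously. Otherwise, $\sigma\in S(q)$ gives $\sigma''\le\sigma'\le\sigma$ with
$\sigma'\in S'(q)$ and $\sigma''\in S(q)$. Sequentiality forces $\sigma''=\sigma$, so
$\sigma=\sigma'\in S'(q)$. By symmetry and induction on plays, $S=S'$.
\end{proof}

We need two more facts about tests, proved in Appendices~\ref{app:congruence}
and~\ref{app:definability}.

\begin{prop}[Monotonicity]\label{prop:congruence}
The five operations of \S\ref{sec:traces} are monotone for $\preceq$.
\end{prop}

\begin{prop}[Definability]\label{prop:definability}
For all commands $C,D$ and every test $\theta$, there are contexts $\CC_1,\CC_2$ without
choice or iteration, and a memory $\mu^+$, such that for $G\in\{C,D\}$:
\begin{itemize}
\item $\CC_1[G]$ aborts from $\mu^+$ exactly when $\theta$ is unsafe for $\TT(G)$;
\item $\CC_2[G]$ aborts from $\mu^+$ exactly when $\theta$ is unsafe or feasible for $\TT(G)$.
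\end{itemize}
\end{prop}

\section{Full abstraction theorem}\label{sec:main}

Our semantic domain is the set of principal disciplines, ordered by $\trianglelefteq$. For
such a discipline $S$, let $\Sys(S)$ be the union of the transition systems which obey it.
Each of the five operations $F$ of \S\ref{sec:traces} acts on the domain by
\[
  F(S_1,S_2,\dots)\ =\ \Disc\big(F(\Sys(S_1),\Sys(S_2),\dots)\big).
\]
For instance, $S_1\parallel S_2$ is the principal discipline of two threads about which one
knows only that they obey $S_1$ and $S_2$.

\begin{defin}[Denotation]
The discipline $\sem{C}$ is defined by induction on $C$. A command without subcommands denotes
$\Disc(\TT(C))$. A compound command is interpreted by its clause in \S\ref{sec:language},
using the operations on disciplines, with $\mathbf 1$ and $\ev(B,v)$ replaced by their
principal disciplines.
\end{defin}

\begin{thm}[Full abstraction]\label{thm:main}
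For all commands $C$ and $D$, one has $\sem{C}=\Disc(\TT(C))$, and
\[
C\sqsubseteq D
\quad\Longleftrightarrow\quad
\TT(C)\text{ obeys }\sem{D}
\quad\Longleftrightarrow\quad
\sem{C}\trianglelefteq\sem{D}.
\]
In particular, $C\simeq D$ if and only if $\sem{C}=\sem{D}$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:principal}, $\Sys(\Disc(T))$ is the union of all $U\preceq T$. It contains
$T$, and it is $\preceq T$ by monotonicity of unions. Systems which are equivalent for
$\preceq$ have the same principal discipline. Proposition~\ref{prop:congruence} therefore gives
\[
F(\Disc(T_1),\Disc(T_2),\dots)=\Disc(F(T_1,T_2,\dots)),
\]
and $\sem{C}=\Disc(\TT(C))$ follows by induction. In view of Theorem~\ref{thm:principal}, it
remains to show that $C\sqsubseteq D$ is equivalent to $\TT(C)\preceq\TT(D)$.

Suppose that $\TT(C)\preceq\TT(D)$. Then $\TT(\CC[C])\preceq\TT(\CC[D])$ for every context, by
Proposition~\ref{prop:congruence}. Assume that $\CC[D]$ does not abort from $\mu$. This means
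that the test $((\mu,\emptyset),\varepsilon)$ is safe for $\CC[D]$. It is then safe for
$\CC[C]$, which does not abort either. Let $x_1,\dots,x_k$ be the variables of $\mu$. Variables
are never allocated or deallocated, and nothing is pending after a return. Hence every test
\[
\big((\mu,\emptyset),\ \join\ \rd(x_1,v_1)\cdots\rd(x_k,v_k)\big)
\]
is safe for $\CC[D]$. It is feasible for a command exactly when $(v_1,\dots,v_k)$ is one of its
results. So the results of $\CC[C]$ are results of $\CC[D]$.

Conversely, suppose that $C\sqsubseteq D$, and let $\theta$ be safe for $\TT(D)$. We apply
Proposition~\ref{prop:definability}. Since $\CC_1[D]$ does not abort, neither does $\CC_1[C]$,
and $\theta$ is safe for $\TT(C)$. If moreover $\theta$ is infeasible for $\TT(D)$, then
$\CC_2[D]$ does not abort. Neither does $\CC_2[C]$, and $\theta$ is infeasible for $\TT(C)$.
\end{proof}

Our first consequence makes the absence of grain explicit. It gives, for example,
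$(x:=x+1;\,x:=x+1)\simeq(x:=x+2)$ and $(x:=1\parallel y:=1)\simeq(x:=1;\,y:=1)$.

\begin{cor}
Two commands without critical regions, allocation or disposal are contextually equivalent if and
only if they abort from the same memories and, from every other memory, they may access the same
set $A$ of addresses, may write the same set $W$, and have the same final memories.
\end{cor}
\begin{proof}
Unless it is broken, the first position is settled. Its view omits $W$, has permission $\frac12$
on $A\setminus W$, and has permission $1$ on the other allocated addresses. Until he plays
$\join$, Adam cannot change an address of $A$, so his moves have no effect on the Code. The
answers to $\join$ are the final memories, with Adam's changes and with full permissions, and
the Code takes no further step. Hence the listed data determine the discipline. They can be read
back from the answers to the opening move and to an immediate $\join$.
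\end{proof}

\begin{cor}\label{cor:complexity}
Fix a finite set $\Val$. For the language of \S\ref{sec:language}, contextual refinement is
decidable in exponential space, and contextual equivalence is EXPSPACE-complete.
\end{cor}
\begin{proof}
Consider a shortest test which refutes $\TT(C)\preceq\TT(D)$. Its proper prefixes are safe and
feasible for both systems. Each of its actions on a variable or resource foreign to $C$ and $D$
must therefore succeed, in all configurations. These actions, and the foreign part of the initial
state, can be erased. Only exponentially many machine states remain.

By induction on commands, $\TT(C)$ is recognized by a nondeterministic automaton of size
$2^{\mathrm{poly}(|C|)}$, without silent transitions and with all states accepting. To decide
whether a position is empty or broken, and which accesses it allows, it suffices to know its set
of pairs of an automaton state and a machine state. One guesses a refuting test action by action,
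keeping this set for $C$ and for $D$. Savitch's theorem gives the upper bound.

For the lower bound we use the theorem of Mayer and Stockmeyer~\cite{MayerStockmeyer} that
equivalence of expressions built from letters and the empty word by union, concatenation, star
and interleaving is EXPSPACE-complete. Translate an expression $e$ into a command $C_e$, using
$\kw{skip}$, choice, sequencing, iteration and $\parallel$, and replacing the letter $i$ by
\[
\when{r}{b=0}{(b:=1;\ x_i:=1)}.
\]
Let $H$ be the set of words $P(r)\,\rd(b,v)\,V(r)$ with $v\ne0$, and let $B_i$ be the word of a
successful execution of this region. All accesses take place under $r$, so no race occurs and
these words are interleaved as blocks. By induction on $e$, the system $\TT(C_e)$ is the prefix
closure of the union of the sets $H^*B_{i_1}\cdots H^*B_{i_n}\ret$, for $i_1\cdots i_n$ in the
language of $e$. Equivalent expressions thus give equivalent commands.

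Conversely, given a word $i_1\cdots i_n$, consider the test which starts with $b$ and all the
$x_i$ equal to $0$ and with $r$ free, performs
\[
P(r)\ \rd(x_{i_k},1)\ \wrt(x_{i_k},0)\ \wrt(b,0)\ V(r)\qquad\text{for }k=1,\dots,n,
\]
and ends with $\join\ \rd(b,0)$. It is safe for every $C_e$. It forces the block $B_{i_k}$, and no
other successful block, between rounds $k-1$ and $k$, and none after the last round. So it is
feasible exactly when the word belongs to the language of $e$. Equivalent commands therefore come
from equivalent expressions.
\end{proof}

\appendix

\section{Proof of monotonicity}\label{app:congruence}

A \emph{run} of $T$ against $(s,w)$ is an interleaving of $w$ with a trace $t\in T$, which is
executable from $s$ and in which every $\join$ comes after $\ret$. The position $T[s,w]$ is the set
of final configurations of these runs. A run against a prefix of $w$ ends in an \emph{error} when its
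final configuration is broken, or when the next letter of $w$ is an access whose address is
unallocated or which conflicts with a pending access. A test is unsafe exactly when such a run exists.

\paragraph{Union.}
A run, together with the pending letter involved in its error if there is one, belongs to a single
member of the family. So a test is safe for the union when it is safe for all members, and feasible
when it is feasible for one of them, and conversely. Monotonicity follows.

\paragraph{Hiding.}
Let $\theta^\circ$ be $\theta$ with $r$ removed from its initial state and its actions on $r$ erased.
In a run of $\hide_r(T)$ against $\theta$, only the test uses $r$. In a run of $T$ against
$\theta^\circ$, only the Code does. In both cases these actions never block, since the words are
well-locked. Erasing one family of actions and inserting the other converts runs of either kind into
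runs of the other, and preserves errors. Hence $\theta$ is safe, or feasible, for $\hide_r(T)$ exactly
when $\theta^\circ$ is so for $T$.

\paragraph{The other operations.}
By transitivity and the symmetry of $\parallel$, it suffices to treat $T\parallel U$, $\ T;U$, $\ U;T$
and $\inside_r(T)$ as functions of $T$. Each has the form
\[
F(T)=\text{the well-locked words of }\ U_1;(T\parallel U_2);U_3,
\]
where unused factors are $\mathbf 1$. Let $T\preceq T'$, and let $(s,w)$ be safe for $F(T')$. Let $\rho$
be a run of $F(T)$ against a prefix $w_0$ of $w$. We show that $\rho$ does not end in an error, and that
$F(T')$ also has a run against $w_0$.

Take the trace of $\rho$, extended by the pending letter involved in its supposed error if there is one,
and fix a decomposition of it according to the definition of $F$. If it lies entirely in $U_1$, then
$\rho$ is also a run of $F(T')$, with the same error if any, and we are done. Otherwise, call
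$u_1,t,u_2,u_3$ the executed pieces, and let $s_1$ be the machine state just after $u_1$. Form a word
$w^+$ from the rest of $\rho$ by erasing the actions of $t$ and the marker $\ret$. If the decomposition
enters $U_3$, also insert a $\join$ at the point where $T\parallel U_2$ returns. By
Proposition~\ref{prop:locks}, applied to $w_0$, $u_1u_3$, $u_2$ and $t$, the pair $(s_1,w^+)$ is a test.
The rest of $\rho$ gives a run of $T$ against it.

Conversely, take any run of $T'$ against a prefix of $w^+$, and put the initial part of $\rho$ in front
of it. The actions of $u_3$ come after the inserted $\join$, hence after both $T'$ and $U_2$ have
returned. The $\join$s of $w$ come after all of $u_3$. Delete the inserted $\join$ and the marker of $T'$,
and restore the final $\ret$ of $\rho$ if a $\join$ of $w$ is reached. We obtain a run of $F(T')$ against
a prefix of $w$, whose trace is well-locked by Proposition~\ref{prop:locks}.

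This construction preserves errors:
\begin{itemize}
\item a broken configuration of $T'$ gives a broken configuration of $F(T')$;
\item an offending access of $w^+$ which comes from $w$ remains an offending access of the test;
\item one which comes from $u_2$ or $u_3$ and whose address is unallocated gives a broken configuration;
\item a conflict between $T'$ and an access of $u_2$ makes $\err$ pending, and no conflict with $u_3$ is
possible because $T'$ has returned.
\end{itemize}
The same holds if $w^+$ is extended by an access $b$ which is either the next letter of $w$, or is pending
in $U_2$ or $U_3$ at the end of $\rho$ in our decomposition. Since $(s,w)$ is safe for $F(T')$, the tests
$(s_1,w^+)$ and $(s_1,w^+b)$ are safe for $T'$, and therefore for $T$. This excludes every error of $\rho$
which involves a pending letter of $T$ or an unallocated address.

Moreover, $(s_1,w^+)$ is feasible for $T$, hence for $T'$. We obtain a run $\rho'$ of $F(T')$ against $w_0$
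with the same pieces $u_1,u_2,u_3$. The errors which remain possible for $\rho$ are a marker $\err$ pending
in $U_2$ or $U_3$, and a conflict between an access pending there and the next letter of $w$. They depend
neither on $t$ nor on the machine state. They would thus be errors of $\rho'$, which has none.\qed

\section{Proof of definability}\label{app:definability}

Let $\theta=((\mu,\{r_1,\dots,r_j\}),w)$, and write
\[
b_1\cdots b_n\ =\ P(r_1)\cdots P(r_j)\ \mathsf{start}\ w .
\]
Choose a resource $k$ and variables $g_1,\dots,g_{n+1},d,y,z$ which occur in none of $C$, $D$, $\theta$. The
memory $\mu^+$ extends $\mu$ with $g_1=1$, and with the value $0$ for the other new variables except $z$,
which is left unallocated. Put
\[
W_i=\when{k}{g_i=1}{\kw{skip}},\qquad N_i=\with{k}{g_{i+1}:=1}.
\]
The context $\CC_1$ is the parallel composition of one thread for each $b_i$ other than a release. In the
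table, $x$ is written $[x]$ when it is a location.
\[
\begin{array}{ll}
b_i&\text{thread}\\ \hline
\mathsf{start}& W_i;\ N_i;\ [-];\ \with{k}{d:=1}\\
\join& W_i;\ (\when{k}{d=1}{\kw{skip}});\ N_i\\
P(r),\text{ released by }b_{i'}& W_i;\ (\with{r}{(N_i;W_{i'})});\ N_{i'}\\
P(r),\text{ never released}& W_i;\ \with{r}{(N_i;\kw{div})}\\
\rd(x,v)& W_i;\ y:=x;\ \kw{assume}(y=v);\ N_i\\
\wrt(x,v)& W_i;\ x:=v;\ N_i\\
\new(\ell,v)& W_i;\ y:=\kw{alloc}(v);\ \kw{assume}(y=\ell);\ N_i\\
\del(\ell)& W_i;\ \kw{dispose}(\ell);\ N_i
\end{array}
\]
The context $\CC_2$ is $\CC_1\parallel(W_{n+1};\,y:=z)$.

Every run of $\TT(G)$ against a prefix of $w$ can be scheduled in these contexts, by inserting the actions on
the new names where they are needed. The schedule can be continued until the next letter of $w$, if it is an
access, is pending. An error of the run thus makes both programs abort. A run against the whole of $w$ sets
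$g_{n+1}$, and $\CC_2[G]$ then aborts on $z$.

Conversely, consider an execution of $\CC_1[G]$ or $\CC_2[G]$ which aborts. The variables $g_i$ and $d$ are
accessed only under $k$. The letter $b_i$ is attempted after $g_i$ is set and before $g_{i+1}$ is set. So the
testing threads act one at a time and in order, and do not race with each other. The hole starts after the
initial acquisitions, and a $\join$ is passed only after the hole has returned. Erase the initial acquisitions
and the actions on the new names. What remains is a run of $\TT(G)$ against a prefix of $w$, with one possible
exception: the last action of the testing threads may read a wrong value, or allocate a wrong location $\ell'$.

If there is no exception, the abort is either an error of this run or the read of $z$. In the first case
$\theta$ is unsafe. In the second, which concerns only $\CC_2$, all of $w$ has been performed and $\theta$ is
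feasible.

If there is an exception, no later $b_i$ is attempted, and the abort comes from a broken configuration of $G$.
We delete the exceptional action. Deleting a read changes no state. Suppose that we delete the allocation of
$\ell'$. If $G$ later accesses $\ell'$, the configuration just before its first such access is now broken.
Otherwise the rest of the run is still executable, and its final configuration is still broken. In all cases
$\theta$ is unsafe.\qed

\section{The example of \S\ref{sec:language}}\label{app:example}

We use the equivalence of $\sqsubseteq$ and $\preceq$ from the proof of Theorem~\ref{thm:main}, which does not
depend on this example. Start with $f=z=0$ and with $r$ free. The test
\[
P(r)\ \rd(f,1)\ \wrt(z,1)\ V(r)\ \join
\]
is safe for $D_1$. Indeed, $D_1$ accesses $f$ only under $r$, and the value $1$ rules out its second branch. The
same test without the read is safe for $D_2$, which accesses $z$ only under $r$. Both tests are feasible for $C$,
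while $D_1$ and $D_2$ never return. Hence $C\not\sqsubseteq D_1$ and $C\not\sqsubseteq D_2$.

Now let $\theta$ be safe for $D_1+D_2$. All the traces of $C$ except the returning one are traces of $D_1+D_2$.
It is therefore enough to show that $C$ returns in no run against a prefix of $\theta$. In such a run, the test
would write $z$ between the two reads of $C$. Consider its first access to $z$ or $f$. Its earlier letters include
no $\join$, and concern only locks and addresses which $C$ does not use. They are thus executable with the Code
idle. But when $D_1+D_2$ is idle, writes to both $z$ and $f$ are pending. The access is not allowed, which
contradicts the safety of $\theta$. Hence $C\sqsubseteq D_1+D_2$.\qed

\end{document}
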